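# A local identity that disentangles radiative corrections in high-mass Drell-Yan production

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a differential equation for the lepton angular distribution in Drell-Yan production above the $Z$ peak. Let $\Delta$ be the Laplacian on the sphere of lepton directions. The operator $\Delta(\Delta+2)(\Delta+6)$ removes single-boson exchange to all orders in QCD, together with the interference between real photons emitted by quarks and by leptons. It reduces the electroweak Sudakov logarithms, for any number of jets, to one polynomial fixed by the weak isospin of the lepton pair. It turns photon-photon scattering into a fourth-order pole. The identity is local, so it survives acceptance cuts. We use it to construct event weights that isolate the photon-initiated and electroweak terms for arbitrary parton distributions, and we bound their statistical cost.

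## I. Introduction

The LHC experiments measure the Drell-Yan continuum differentially in mass, rapidity and lepton angle [1]. Two electroweak (EW) effects compete in these data. Sudakov logarithms lower the cross section, while $\gamma\gamma\to\ell^+\ell^-$ raises it. Boughezal, Li and Petriello [2] mapped both effects and argued that they can be determined separately. They found that low lepton transverse momentum favors the photon term, and that central lepton pseudorapidity at high mass favors the angular dependence of the Sudakov logarithms. Each of these distributions still contains the QCD, EW and photon terms together. The separation therefore relies on subtracting a fixed-order prediction made with given parton distribution functions (PDFs).

The predictions have since improved considerably. QCD corrections are known at third order [3], and the one-loop EW corrections [4,5] have been supplemented by the mixed $\mathcal O(\alpha\alpha_s)$ terms [6]. The photon PDF is now fixed at the percent level by lepton-proton data [7]. These advances reduce the error of the subtraction without removing the need for it.

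Much less is known about terms that cancel identically. Single-boson exchange produces only spherical harmonics of degree $l\le2$, to all orders in QCD [8]. Born-projected leptons extend this rule to final-state photon radiation [9,10]. Box diagrams, initial-final interference and photon-photon scattering violate it, and are assigned to a non-factorizable remainder in Ref. [10]. Harmonics with $l\ge3$ have been proposed as probes of dimension-8 operators [11,12], with the Sudakov logarithms as a background evaluated at lowest order in QCD [11]. Our aim is to find the rule that replaces $l\le2$ when these non-factorizable terms are present. The main conclusions are the following.

- Within the acceptance, the angular distribution obeys Eq. (7), whatever the accompanying QCD radiation. In that equation the QCD term is absent, the Sudakov term is a quadratic polynomial, and the photon term is a pole.

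- There are event weights that retain the photon term while cancelling QCD to all orders, the complete quark-initiated $\mathcal O(\alpha)$ correction, and the mixed QCD-EW Sudakov logarithms. Charge-odd weights isolate the EW terms instead. The cancellations hold for all PDFs.

- If no jet or hard photon lies in a central band, the distribution in that band is a sum of ten known functions, up to non-logarithmic and higher-order terms. The coefficients of the logarithms obey a Gauss law. Any six bins in $|\cos\theta|$, split into forward and backward halves, determine all ten coefficients.

- Every weight that cancels the Sudakov terms for arbitrary hadronic currents has the form that we construct.

This extends Ref. [2] in three ways. The separation no longer uses PDFs, it is not tied to a fixed order in QCD, and it covers EW logarithms in events with hard jets. Two ingredients are borrowed. Soft exchange is known to act as a two-dimensional Coulomb potential on the celestial sphere [13], and our operator is the conformally covariant sixth-order operator of Ref. [14]. To our knowledge, Eq. (7) and its consequences are new.

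Section II fixes the notation and states the results that we take from the literature. Section III derives the identity and applies it. Section IV gives our conclusions and the limits of the method.

## II. Setup

Let $k_1$ and $k_2$ be the momenta of the massless $\ell^-$ and $\ell^+$, with $q=k_1+k_2$ and $M^2=q^2$. In the rest frame of $q$,

$$k_{1,2}=\tfrac M2\,(1,\pm\mathbf n). \tag{1}$$

We write $c=\cos\theta$ and $\phi$ for the Collins-Soper angles of $\mathbf n$. The symbol $X$ denotes all other external particles, including the incoming partons. Particle $i$ of $X$ has energy $E_i$ and direction $\mathbf n_i$ in this frame.

The two-body phase space is uniform in $\mathbf n$. At fixed $q$ and $X$, the cross section is therefore a function $\sigma(\mathbf n)$ on the unit sphere. Our identities are linear and hold at fixed $q$ and $X$, so they survive integration with any PDFs.

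Let $\mathcal P$ be the nine-dimensional space of polynomials in $\mathbf n$ of degree at most two. For $P\in\mathcal P$, we write $P^{(l)}$ for its component of harmonic degree $l=0,1,2$.

**Contributions.** As in Ref. [2], real $W$ and $Z$ emission is treated as a background. Pure final-state QED radiation is a gauge-invariant subset, and we take it to have been removed, as in measurements quoted at Born level. The rest is

$$\sigma_{\rm full}=\sigma_V+\sigma_{\rm int}+\sigma_{\rm Sud}+\sigma_\gamma+R . \tag{2}$$

The terms are defined as follows.

- $\sigma_V$ contains single-boson exchange with all QCD corrections, initial-state photon radiation, and all EW corrections that multiply the lepton current by a factor independent of $\mathbf n$.
- $\sigma_{\rm int}$ is the interference between a real photon attached to the lepton line and the same photon attached to the hadronic side. The photon is either outgoing, with energy above a threshold $E_0\ll M$, or incoming, as in $\gamma q$ scattering.
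- $\sigma_{\rm Sud}$ contains the angular-dependent one-loop EW logarithms, specified below.
- $\sigma_\gamma$ is lowest-order photon-photon scattering.
- $R$ contains the non-logarithmic parts of the boxes and of the soft-photon interference, the higher-order corrections to $\sigma_\gamma$, and terms of relative order $\alpha^2$.

The photon term has zero dilepton transverse momentum. Per unit $M^2$ and dilepton rapidity $Y_{\ell\ell}$ it is

$$\sigma_\gamma=A_\gamma\,g(c),\qquad g(c)=\frac{1+c^2}{1-c^2},\qquad A_\gamma=\frac{\alpha^2f_\gamma(x_1)f_\gamma(x_2)}{sM^2}, \tag{3}$$

where $x_{1,2}=Me^{\pm Y_{\ell\ell}}/\sqrt s$.

**Sudakov logarithms.** Define $L=\ln(M^2/M_W^2)$ and $\alpha_W=\alpha/s_W^2$. With all particles taken as incoming, let

$$I_i\cdot I_k=\frac{\mathbf T_i\cdot\mathbf T_k}{s_W^2}+\frac{Y_iY_k}{c_W^2},$$

where $\mathbf T$ is weak isospin and $Y$ is hypercharge. Denner and Pozzorini [15] showed that, when all invariants are large compared with $M_W^2$, the only one-loop logarithms that depend on $\mathbf n$ are

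$$\delta\mathcal M=\frac{\alpha}{2\pi}\sum_{i\in X}\sum_{k=1,2}\Big[L\,I_i\cdot I_k+\ln\frac{M_W^2}{m_\gamma^2}\,Q_iQ_k\Big]\ln\frac{2p_i\cdot k_k}{M^2}\;\mathcal M_0 . \tag{4}$$

This is the lepton-parton part of Eqs. (3.9)–(3.11) of their first paper, with $m_\gamma$ a photon mass. Adding soft real photons replaces $m_\gamma$ by $E_0$ at logarithmic accuracy. Since $2p_i\cdot k_{1,2}=ME_i(1\mp\mathbf n\cdot\mathbf n_i)$, we have

$$\sigma_{\rm Sud}=\frac\alpha\pi\sum_{i\in X}\Big[P_{i1}\ln(1-\mathbf n\cdot\mathbf n_i)+P_{i2}\ln(1+\mathbf n\cdot\mathbf n_i)\Big],$$

$$P_{ik}={\rm Re}\,\mathcal M_0^*\Big[L\,I_i\cdot I_k+\ln\frac{M_W^2}{E_0^2}\,Q_iQ_k\Big]\mathcal M_0 . \tag{5}$$

Spin and color sums and normalization factors are implicit.

When $\mathcal M_0$ includes QCD loops, Eq. (4) follows from renormalization-group evolution between $M$ and $M_W$ [16], because the EW generators commute with color. The sum over $i$ then runs over the energetic directions, and radiation softer than $M_W$ does not enter it. We take this standard factorization as an input.

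QCD can modify the lepton-parton term only if the exchanged boson ends on a closed quark loop. With fewer than three gluons, such a loop vanishes by color conservation, by Furry's theorem, or in the sum over a quark doublet. The first correction is thus of order $\alpha\alpha_s^3$; see Ref. [17] for the photon case. Our statements about $\sigma_{\rm Sud}$ hold through $\alpha\alpha_s^2$, and to all orders in $\alpha_s$ apart from these loops. The other terms need no such qualification.

**Acceptance.** The acceptance $\mathcal A(q,X)$ is the open set of directions $\mathbf n$ for which both leptons

- pass charge-blind cuts on transverse momentum and pseudorapidity;
- are separated from every photon with energy above $E_0$;
- are separated, by more than the jet radius, from every jet above a transverse-momentum threshold of order $M_W$ or less.

The numerical values of the cuts are arbitrary. We use only two properties of $\mathcal A$. It is symmetric under $\mathbf n\to-\mathbf n$, and it excludes $\pm\mathbf n_i$ for the beams, the hard photons and all partons in Eq. (5).

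## III. Analytic Results

Let $\Delta$ be the Laplacian on the unit sphere, with eigenvalues $-l(l+1)$, and define

$$\mathcal D=\Delta(\Delta+2)(\Delta+6). \tag{6}$$

Let $\mathcal M_3$ be the part of $\mathcal M_0$ in which the leptons couple to $W^3$, and set $\sigma_3={\rm Re}\,\mathcal M_0^*\mathcal M_3$. Our main result is that, at every point of $\mathcal A$,

$$\boxed{\;\mathcal D\,(\sigma_{\rm full}-R)=\frac{24\,\alpha_WL}{\pi}\Big[\sigma_3^{(0)}-2\sigma_3^{(1)}+10\,\sigma_3^{(2)}\Big]+288\,A_\gamma\Big[\frac1{(1-c)^4}+\frac1{(1+c)^4}\Big].\;} \tag{7}$$

The quantity $\sigma_3$ is an ordinary QCD-corrected Drell-Yan distribution with modified couplings. The individual quark directions and charges of Eq. (5) no longer appear explicitly, and neither does $E_0$.

We first prove Eq. (7) and convert it into event weights. We then specialize to a central band, where $R$ can be cancelled at one loop. Finally we study the role of the acceptance.

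### A. Results for arbitrary radiation

**A property of $\mathcal D$.** Suppose that $\Delta f=a$ on an open set, with $a$ constant. We claim that, for every $P\in\mathcal P$,

$$\mathcal D(Pf)=12a\,\big[P^{(0)}-2P^{(1)}+10P^{(2)}\big]. \tag{8}$$

In particular, $\mathcal D$ annihilates the product of $P$ with any harmonic function.

To see this, let $x=\mathbf e\cdot\mathbf n$ for a constant complex vector $\mathbf e$, and let $Kf=\nabla x\cdot\nabla f$. On the unit sphere the Hessian of $x$ is $-x$ times the metric, and the Ricci tensor equals the metric. Hence

$$\Delta Kf=\nabla\Delta x\cdot\nabla f+K\Delta f-2x\Delta f+2Kf=K\Delta f-2x\Delta f=-2ax .$$

Since $\Delta x=-2x$, the function $h=Kf-ax$ is harmonic. The product rule gives

$$(\Delta+2)(xf)=ax+2Kf=3ax+2h . \tag{9}$$

The case $a=0$ of Eq. (9) shows that $\Delta(\Delta+2)$ annihilates $x$ times any harmonic function.

If $\mathbf e\cdot\mathbf e=0$, then $x^2$ is a spherical harmonic of degree two, and such squares span all of these harmonics. For them,

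$$(\Delta+6)(x^2f)=ax^2+4xKf=5ax^2+4xh . \tag{10}$$

Applying the remaining factors of $\mathcal D$ gives

$$\mathcal Df=12a,\qquad \mathcal D(xf)=-24ax,\qquad \mathcal D(x^2f)=120ax^2 .$$

This proves Eq. (8).

**Single-boson exchange.** We use spinor notation [18]. With $z=e^{i\phi}\tan(\theta/2)$, choose

$$|1\rangle=\sqrt M\,\xi,\qquad \xi=\frac{(1,z)}{\sqrt{1+|z|^2}},\qquad |2\rangle=\sqrt M\,\frac{(-\bar z,1)}{\sqrt{1+|z|^2}} .$$

Then $\langle12\rangle$ is constant. The left-handed lepton current is

$$\langle1|\gamma^\mu|2]=\frac{\langle1|\gamma^\mu\,q\!\!\!/\,|1\rangle}{\langle21\rangle}, \tag{11}$$

which is a quadratic form in $\xi$ with coefficients independent of $\mathbf n$.

The product of one such form with the conjugate of another is quadratic in $\xi\xi^\dagger=(1+\mathbf n\cdot\boldsymbol\sigma)/2$, so it lies in $\mathcal P$. Right-handed leptons follow by exchanging 1 and 2. Hadronic matrix elements and boson propagators do not depend on $\mathbf n$. Thus $\sigma_V\in\mathcal P$ and $\mathcal D\sigma_V=0$, which is the rule of Ref. [8].

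The same argument gives $\sigma_3\in\mathcal P$ and $P_{ik}\in\mathcal P$. The isospin generators in Eq. (5) only replace $\mathcal M_0$ by another single-boson amplitude with the same lepton chirality.

**Real-photon interference.** Attach a positive-helicity photon of momentum $k$ to the lepton line, and choose $k_1$ as its reference momentum. Emission from the $\ell^-$ then vanishes. Up to a constant, the other diagram gives

$$\frac{\langle1|\gamma^\mu(k\!\!\!/_2+k\!\!\!/)|1\rangle\,[k2]}{\langle1k\rangle\,\langle k2\rangle[k2]}=\frac{\langle1|\gamma^\mu(q\!\!\!/+k\!\!\!/)|1\rangle}{\langle12\rangle}\;\frac{\langle12\rangle}{\langle1k\rangle\langle k2\rangle}. \tag{12}$$

No soft approximation has been made. The first factor on the right is again a quadratic form in $\xi$. For any fixed spinor $r$, the Schouten identity turns the second factor into

$$\frac{\langle12\rangle}{\langle1k\rangle\langle k2\rangle}=\frac1{\langle kr\rangle}\left[\frac{\langle1r\rangle}{\langle1k\rangle}-\frac{\langle2r\rangle}{\langle2k\rangle}\right]. \tag{13}$$

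The first ratio is a rational function of $z$, and the second is a rational function of $\bar z$. Equation (13) is therefore harmonic, except where a lepton is parallel to the photon.

For negative helicity, take $k_2$ as the reference momentum. The numerator becomes quadratic in $|2]\propto q\!\!\!/\,|1\rangle$, and Eq. (13) is replaced by its conjugate. An incoming photon corresponds to $k\to-k$.

In the interfering amplitude the photon is attached to the hadronic side, so the lepton current is Eq. (11). It follows that $\sigma_{\rm int}$ is a sum of elements of $\mathcal P$ multiplied by functions harmonic in $\mathcal A$. By Eq. (8), $\mathcal D\sigma_{\rm int}=0$ for arbitrary hadronic matrix elements.

**Sudakov logarithms.** For functions of $c$ alone, $\Delta=\partial_c(1-c^2)\partial_c$, so $\Delta\ln(1-c)=-1$. By rotational invariance, each logarithm in Eq. (5) satisfies $\Delta f=-1$ in $\mathcal A$. Equation (8) then shows that $\mathcal D\sigma_{\rm Sud}$ depends only on the sum of the $P_{ik}$.

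Global gauge invariance gives $\sum_{i\in X}I_i\,\mathcal M_0=-(I_1+I_2)\mathcal M_0$. Therefore

$$\sum_{i,k}I_i\cdot I_k\,\mathcal M_0=-(I_1+I_2)^2\mathcal M_0=-\frac2{s_W^2}\,\mathcal M_3 . \tag{14}$$

In the last step, the hypercharges of the two leptons cancel. Their total isospin squared is 2 for $W^3$ exchange and 0 for hypercharge exchange. The QED term drops out because $Q_1+Q_2=0$. We obtain

$$\sum_{i,k}P_{ik}=-\frac{2L}{s_W^2}\,\sigma_3 , \tag{15}$$

and Eq. (8) with $a=-1$ yields the first term of Eq. (7).

**Photon-photon scattering.** Direct differentiation gives

$$\big[\Delta+j(j-1)\big](1\mp c)^{-j}=2j^2(1\mp c)^{-j-1}.$$

Using $j=1,2,3$ in turn produces the factor $2\cdot8\cdot18=288$. Since $g=(1-c)^{-1}+(1+c)^{-1}-1$, this gives the second term of Eq. (7) and completes the proof.

**Event weights.** The data need not be differentiated. Choose a smooth function $\psi(\mathbf n)$ with compact support in $\mathcal A$, and give each event the weight $w=\mathcal D\psi$. The function $\psi$ may depend on $q$ and on the resolved jets and photons, which keeps the observable infrared safe. Integration by parts gives

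$$\int d\Omega\;w\,\sigma=\int d\Omega\;\psi\,\mathcal D\sigma , \tag{16}$$

with no boundary terms. Two choices separate the terms of Eq. (7).

1. *If $\psi$ is orthogonal to $\mathcal P$, only the photon term remains.* It does not vanish in general. For example, take $\psi=b''''(c)$ with $b\ge0$ a bump function in the acceptance. The result is a positive multiple of $A_\gamma\int dc\,b\,[(1-c)^{-8}+(1+c)^{-8}]$.

2. *If $\psi$ is odd under $\mathbf n\to-\mathbf n$, only the EW term remains.* The result is $-(48\alpha_WL/\pi)\int d\Omega\,\psi\,\sigma_3^{(1)}$.

A larger EW signal is kept by any odd weight supported in $\mathcal A$ with $\int d\Omega\,w\,\mathbf n=0$. Such a weight cancels $\sigma_V$ and $\sigma_\gamma$. It is the fiducial counterpart of the $l=3$ moment of Ref. [11]. We next find the form of that signal in the presence of QCD radiation.

### B. Results for a central band

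Consider events for which $\mathcal A$ contains the band $|c|<c_0$. Hard jets and photons are allowed anywhere in the two caps, $N$ ($c\ge c_0$) and $S$ ($c\le-c_0$). A bar denotes the average over $\phi$.

**A Gauss law.** Let $y=\tanh^{-1}c$. The coordinates $(y,\phi)$ are conformal, so a function harmonic in the band has the expansion

$$h=h_0+h_1y+\sum_{m\ne0}e^{im\phi}\big(a_me^{my}+b_me^{-my}\big).$$

The $m$-th Fourier mode of $P\in\mathcal P$ is $\sin^{|m|}\theta$ times a polynomial in $c$ of degree at most $2-|m|$. Because $e^{\pm y}\sin\theta=1\pm c$, we find

$$\overline{Ph}=h_1\,y\,\bar P+(\text{a quadratic polynomial in }c). \tag{17}$$

The two ratios in Eq. (13) have Laurent expansions in the band, so $h_1=0$ for them. For $\mathbf m\in N$, the difference $\ln(1-\mathbf n\cdot\mathbf m)-\ln(1-c)$ is harmonic throughout $c<c_0$, including the south pole. It too has $h_1=0$. The southern cap is treated in the same way. Hence

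$$\bar\sigma_{\rm full}-\bar R=U(c)+C_N(c)\ln(1-c)+C_S(c)\ln(1+c)+A_\gamma\,g(c), \tag{18}$$

where $U$, $C_N$ and $C_S$ are quadratic polynomials, and

$$C_N=\frac\alpha\pi\Big[\sum_{i\in N}\bar P_{i1}+\sum_{i\in S}\bar P_{i2}\Big],\qquad C_S=\frac\alpha\pi\Big[\sum_{i\in S}\bar P_{i1}+\sum_{i\in N}\bar P_{i2}\Big]. \tag{19}$$

The logarithms respond only to the total EW charge in each cap. Forward radiation, however hard, changes the coefficients in Eq. (18) but produces no new function of $c$. Equation (15) gives the sum rule

$$C_N+C_S=-\frac{2\alpha_WL}{\pi}\,\bar\sigma_3 . \tag{20}$$

**Six bins suffice.** The ten functions in Eq. (18) are linearly independent, as their singularities at $c=\pm1$ show. They can be arranged by parity:

$$\text{even: }\ 1,\ c^2,\ cy,\ \ln(1-c^2),\ c^2\ln(1-c^2),\ g;$$

$$\text{odd: }\ c,\ y,\ c^2y,\ c\ln(1-c^2).$$

For a quadratic $C$, the third derivative of $C\ln(1\mp c)$ is a quadratic divided by $(1\mp c)^3$. Also $g'''=48c(1+c^2)/(1-c^2)^4$.

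A combination $f$ of the ten functions therefore has $f'''=p/(1-c^2)^4$, with $p$ a polynomial of degree at most seven. If $g$ is absent, then $f'''=p/(1-c^2)^3$ with $p$ of degree at most five. By Rolle's theorem, a nonzero $f$ has at most ten zeros in $(-1,1)$, and at most eight if $g$ is absent.

Suppose that an even $f$ integrates to zero over six disjoint bins in $0<c<c_0$. It then has at least twelve zeros, so it vanishes identically. An odd $f$ that integrates to zero over four such bins has at least nine zeros, counting $c=0$, and also vanishes.

Any six bins in $|c|$, with forward and backward events counted separately, thus determine $A_\gamma$, $C_N$, $C_S$ and $U$ through an invertible linear system. The matrix of this system depends only on the bin edges.

**Flavor dependence of the sum rule.** Keep the terms in which both currents attach to the same open quark line. These are the only ones through $\mathcal O(\alpha_s)$. For a reflection-symmetric event selection, parity makes the QCD factor in $\sigma_V^{(0)}$ the same for all chiralities of a given flavor.

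At high mass the chiral couplings are proportional to $12(T^3_qT^3_\ell+tY_qY_\ell)$, with $t=s_W^2/c_W^2$:

| quark | $LL$ | $LR$ | $RL$ | $RR$ | $W^3$ part of $LL$ |
|---|---|---|---|---|---|
| up | $-3-t$ | $-2t$ | $-4t$ | $-8t$ | $-3$ |
| down | $3-t$ | $-2t$ | $2t$ | $4t$ | $3$ |

Let $\sigma_u$ and $\sigma_d$ be the up-type and down-type parts of $\sigma_V^{(0)}$ at lowest EW order. Then $\sigma_3^{(0)}=r_u\sigma_u+r_d\sigma_d$, where

$$r_u=\frac{3(3+t)}{9+6t+85t^2}\simeq0.54,\qquad r_d=\frac{3(3-t)}{9-6t+25t^2}\simeq0.86 \tag{21}$$

for $t=0.30$. The PDFs enter the normalized sum rule only through the up-type fraction. For any non-negative $\sigma_u$ and $\sigma_d$, up to relative corrections of order $\alpha$,

$$r_u\le-\frac{\pi}{2\alpha_WL}\,\frac{\int_{-1}^1(C_N+C_S)\,dc}{\int_{-1}^1U\,dc}\le r_d . \tag{22}$$

**Cancelling the complete one-loop correction.** The operator $\mathcal D$ does not annihilate $R$, and at LHC masses $L$ is too small for $R$ to be ignored. For the photon measurement, its leading part can be cancelled as well.

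At order $\alpha\alpha_s^0$, the box diagrams and the soft-photon interference have Born kinematics, up to corrections of order $E_0/M$. At fixed $M$ they form a finite sum of PDF-dependent numbers times known functions $B_j(c)$ [4,5]. The label $j$ specifies the flavor and the beam that supplies the quark. We keep the exact $W$ and $Z$ masses in the $B_j$. These functions are analytic for $|c|<1$. They are at most logarithmically singular at $c=\pm1$, since none of the diagrams has a $t$- or $u$-channel pole.

Let $\mathcal V$ be the span of the $B_j$ and the nine functions in Eq. (18) other than $g$. If $g$ agreed with an element of $\mathcal V$ on an interval, it would do so on all of $(-1,1)$ by analyticity. Multiplying by $1-c^2$ and letting $c\to1$ would then give $2=0$. For every $c_0>0$ there is therefore a weight with

$$\int_{-c_0}^{c_0}dc\;w\,g=1,\qquad \int_{-c_0}^{c_0}dc\;w\,f=0\quad\text{for all }f\in\mathcal V . \tag{23}$$

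Events with a resolved object in the band may be given zero weight, or a weight of the first type in Section III A.

The weighted cross section equals $A_\gamma$, with the following accuracy. It contains no QCD term at any order, no quark-initiated $\mathcal O(\alpha)$ term up to corrections of order $E_0/M$, and no mixed Sudakov logarithm of the form (5). The first quark-initiated terms to survive are those of order $\alpha\alpha_s$ without an EW logarithm, and those of order $\alpha^2$. Corrections to $\sigma_\gamma$ also survive, but they are proportional to the photon PDF and belong to the signal.

Thus, after removal of final-state radiation, both terms that compete with the photon contribution in Eq. (1) of Ref. [2] cancel for all PDFs.

### C. Effects of the acceptance

We will need the following Legendre moments. For $l\ge3$ and $\lambda=l(l+1)$,

$$\int_{-1}^1dc\,(1-c)^j\ln(1-c)\,{\rm P}_l(c)=-\frac2\lambda,\quad\frac4{\lambda(\lambda-2)},\quad-\frac{32}{\lambda(\lambda-2)(\lambda-6)} \tag{24}$$

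for $j=0,1,2$ respectively. They follow by differentiating, at $\nu=j$, the standard integral

$$\int_{-1}^1dc\,(1-c)^\nu\,{\rm P}_l(c)=\frac{(-1)^l\,2^{\nu+1}\,\Gamma(\nu+1)^2}{\Gamma(\nu+l+2)\,\Gamma(\nu+1-l)} .$$

**There are no other weights.** Let $\mathcal E$ be the set of directions in which quarks may travel, together with their antipodes. Suppose that a bounded weight $w$ annihilates both $P$ and $P\ln(1-\mathbf n\cdot\mathbf m)$, for every $P\in\mathcal P$ and every $\mathbf m\in\mathcal E$. This is the requirement that the cancellation hold whatever the polynomials in Eq. (5) may be. Define

$$\psi(\mathbf m)=\frac1{64\pi}\int d\Omega\;w(\mathbf n)\,(1-\mathbf n\cdot\mathbf m)^2\ln(1-\mathbf n\cdot\mathbf m). \tag{25}$$

This convolution is diagonal in spherical harmonics. Since $w$ has no component with $l\le2$, neither does $\psi$. By Eq. (24), each component with $l\ge3$ is multiplied by $-1/[\lambda(\lambda-2)(\lambda-6)]$, the inverse eigenvalue of $\mathcal D$. Hence $w=\mathcal D\psi$.

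Finally, $(1-\mathbf n\cdot\mathbf m)^2$ lies in $\mathcal P$, so $\psi$ vanishes on $\mathcal E$ by assumption. Apart from smoothness, $w$ is a weight of the first type in Section III A. If $\mathcal E$ is the whole sphere, then $w=0$. Some restriction on the hadron directions is therefore unavoidable.

**Measurements without jets.** Through order $\alpha_s$, kinematics supplies this restriction. A single outgoing parton has momentum $p_a+p_b-q$, where $p_a$ and $p_b$ are the incoming parton momenta. In the dilepton frame it lies in the plane of the two beams, $\sin\phi=0$.

If $\psi$ vanishes near that plane, Eq. (16) removes the $\alpha\alpha_sL$ terms with no jet reconstruction and no jet veto. The plane is undefined at zero recoil. This is harmless, because the Born distribution is symmetric about the beam axis.

**Statistical errors.** Let $\mathcal L\,\bar\sigma\,dc$ be the expected number of events in $dc$. The variance of the estimator defined by Eq. (23) is $\int dc\,w^2\bar\sigma/\mathcal L$. We minimize it by the method of optimal observables [19].

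Introduce the product $(f,f')=\int_{-c_0}^{c_0}dc\,ff'/\bar\sigma$, and let $g_\perp$ be the component of $g$ orthogonal to $\mathcal V$. Equation (23) implies $\int dc\,w\,g_\perp=1$. The Cauchy-Schwarz inequality then gives

$$(\delta A_\gamma)^2\ge\frac1{\mathcal L\,(g_\perp,g_\perp)},\qquad\text{with equality for}\quad w=\frac{g_\perp}{\bar\sigma\,(g_\perp,g_\perp)} . \tag{26}$$

An approximate positive $\bar\sigma$ may be used to build $w$. This changes the variance but leaves the cancellations exact.

The efficiency relative to a measurement in which all other terms are known is $\epsilon=(g_\perp,g_\perp)/(g,g)$. At zero recoil, the cuts determine $y_0=\tanh^{-1}c_0$ through

$$y_0=\min\Big[\eta_{\max}-|Y_{\ell\ell}|,\ \cosh^{-1}\frac M{2p_T^{\min}}\Big].$$

Take $\bar\sigma\propto1+c^2$, as is appropriate when the photon term is small. For a wide band, $(g,g)$ grows as $e^{2y_0}$. The overlaps of $g$ with a fixed basis of $\mathcal V$ grow only as powers of $y_0$, and the Gram matrix of that basis has a nonsingular limit. Thus $1-\epsilon$ falls as $e^{-2y_0}$ times a power of $y_0$.

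For a narrow band, the zero count of Section III B, taken with multiplicity, shows that the five even functions other than $g$ can match its Taylor series through $c^8$. Then $\epsilon=\mathcal O(y_0^{20})$. Forward lepton coverage, which Ref. [2] found helpful, is essential here.

The universal EW term is much more expensive. Consider odd weights, Born kinematics and full acceptance. To isolate Eq. (20), the weight must annihilate $c$, $y$ and $c^2y$ while retaining $c\ln(1-c^2)$.

By Eq. (24), the function $c\ln(1-c^2)+(7+3c^2)y/5$ has the Legendre moments

$$-\frac{16\,(\lambda-12)}{5\,\lambda(\lambda-2)(\lambda-6)}$$

for odd $l\ge3$. Summing their squares with weight $l+\tfrac12$ bounds the squared $L^2$ distance of $c\ln(1-c^2)$ from the three discarded functions by $6\times10^{-5}$.

For $\mathcal N$ events, the even part of the event density is at least $3\mathcal N/8$. The odd part of $\bar\sigma_3$ contributes at most $3\mathcal N|c|/4$. The Cauchy-Schwarz inequality then gives

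$$\chi^2\le\frac32\,\mathcal N\Big(\frac{\alpha_WL}{\pi}\Big)^2\times6\times10^{-5}. \tag{27}$$

At $M=1$ TeV, $\alpha_WL/\pi\simeq0.054$, so $\chi^2=1$ requires more than $3\times10^6$ events. This is beyond the LHC. The bound does not apply to the odd weights that annihilate only $c$, which measure the full EW signal without splitting it into parts.

## IV. Summary and Conclusions

We have shown that the rule $l\le2$ for Drell-Yan lepton angles has a local extension that includes the leading non-factorizable EW effects. Real-photon interference is a spin-one distribution multiplied by a harmonic function, and one sixth-order operator removes every such product. The Sudakov logarithms leave only the isospin Casimir of the lepton pair, while photon-photon scattering leaves a pole. The separation that Ref. [2] found numerically can therefore be made exactly at the stated orders, for any PDFs and in the presence of jets and cuts.

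We close with three remarks on the scope of these results.

- The photon weight of Eq. (23) gives a determination that requires no prediction for the quark-initiated cross section. We have not evaluated its sensitivity numerically, and we do not claim that it improves on the precision of Ref. [7].

- Only the angular-dependent EW corrections are isolated. The angle-independent double logarithms lie in $\mathcal P$, so at fixed $q$ they cannot be distinguished from a change of the quark luminosities.

- Equations (20) and (22) concern the logarithmic terms. Comparing them with data would require subtracting $R$ and collecting very large samples. Their immediate use is as exact constraints on calculations of mixed QCD-EW corrections.
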